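\documentclass{amsart}
\usepackage{amssymb}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\FF{{\mathbb F}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{L-equivalent abelian varieties need not be isomorphic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a complex abelian variety is not determined by its class in
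the Grothendieck ring of varieties localized at the affine line. In each
dimension $g\geq 2$ we find a class that is shared by exactly $2^{g-1}$
abelian varieties. We also give examples among Jacobians.
\end{abstract}

\maketitle

\section{Introduction}
Let $K_0(Var/k)$ be the Grothendieck ring of varieties over a field $k$, and
let $L$ be the class of the affine line. Following Kuznetsov and Shinder
\cite{KS}, one calls two smooth projective varieties $X$ and $Y$
\emph{L-equivalent} if
$$
L^r\Big([X]-[Y]\Big)=0
$$
for some $r\geq 0$. A complex abelian variety can be recovered from its class
in $K_0(Var/\CC)$. Indeed, the class determines the stable birational type
\cite{LL}, and hence the Albanese variety. We show that this is no longer
true once $L$ is inverted.

\bigskip
{\bf Theorem \ref{main}.}
For every $g\geq 2$ there is a complex abelian variety $A$ of dimension $g$
such that, up to isomorphism, exactly $2^{g-1}$ abelian varieties $B$ are
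L-equivalent to $A$. All of them satisfy $L([A]-[B])=0$.

\bigskip
The first non-birational L-equivalent varieties were the Calabi-Yau
threefolds of Borisov \cite{Borisov}. They were followed by K3 surfaces
\cite{HL,IMOU,KS}, and by genus one curves over non-closed fields and
elliptic surfaces \cite{SZ}. For abelian varieties the known results point in
the opposite direction. Efimov \cite{Efimov} and Ito, Miura, Okawa and Ueda
\cite{IMOU} showed that an abelian variety need not be L-equivalent to its
dual, although the two are derived equivalent. Efimov also proved that only
finitely many abelian varieties are L-equivalent to a given $A$, and that
they are all isomorphic to $A$ if $\End(A)=\ZZ$. This leaves the question of
whether L-equivalent abelian varieties are always isomorphic. As far as we
know, it has remained open.

\medskip
The answer is still negative if one considers only Jacobians. Moreover,
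L-equivalence does not preserve the existence of a principal polarization.

\bigskip
{\bf Theorem \ref{jac}.}
There are two smooth projective complex curves of genus three whose Jacobians
are L-equivalent but are not isomorphic as unpolarized varieties. There is a
curve of genus two whose Jacobian is L-equivalent to an abelian surface that
has no principal polarization.

\bigskip
Both theorems come from one identity. If an abelian variety $A$ contains an
elliptic curve $E$, and some line bundle on $A$ has degree five on $E$, then
$$
L\Big([A]-[A/E[2]]\Big)=0.
$$
To obtain it we view $A$ and $A/E[2]$ as genus one fibrations over $A/E$ and
compare the fibers. The relation between the fibers is not new. Shinder and
Zhang \cite{SZ} proved it with the factor $L^4$ and applied it to elliptic
surfaces, and the factor $L$ is provided by a birational link studied by Lin
and Shinder \cite{LS}. The varieties to which we apply the identity are of
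the kind used by Shioda \cite{Shioda} to show that cancellation fails for
products of abelian varieties. Our contribution is to combine these two
constructions, to determine the resulting L-equivalence classes exactly, and
to realize the phenomenon by Jacobians.

\medskip
None of our examples is simple. We do not know whether L-equivalent simple
abelian varieties must be isomorphic.

\section{The construction}
All fields have characteristic zero. In this setting a morphism which is
bijective on geometric points gives an equality of classes in the
Grothendieck ring, see \cite{NS}. We write $\PP V$ for the space of lines in
a vector space $V$.

\subsection{Genus one curves of degree five.}
Let $C$ be a smooth projective geometrically connected curve of genus one
over a field $K$, and let $\cM$ be a line bundle of degree five on $C$. In
this subsection we compare $C$ with $\Pic^2C$. Since we need the exact power
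of $L$, we include a proof. It computes the class of a bilinear incidence
variety from its two projections, a technique that goes back to
\cite{Borisov}. The incidence variety is the one underlying the link of
\cite{LS}.

\medskip
By Atiyah \cite{Atiyah}, over $\bar K$ there is a unique stable bundle $\cE$
of rank two with determinant $\cM$. It descends to $K$. Indeed, $\cE$ is
simple and isomorphic to its conjugates, so it descends to an
$\alpha$-twisted bundle for some $\alpha$ in the Brauer group of $K$. The
space $H^0(\cE)$ is $\alpha$-twisted of dimension five, and
$H^0(\det\cE\otimes\cM^{-1})$ is $2\alpha$-twisted of dimension one. Thus
$5\alpha=2\alpha=0$, so $\alpha=0$. We fix $\cE$ over $K$, together with an
isomorphism $\det\cE\cong\cM$.

\begin{definition}
Let $W=H^0(\cE)$ and $V=H^0(\cM)^\vee$. Both spaces have dimension five, and
$\cM$ embeds $C$ into $\PP V$. To each $x\in V$ we attach the skew form
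$$
\omega_x(s,t)=x(s\wedge t)
$$
on $W$.
\end{definition}

The next two propositions concern geometric points.

\begin{proposition}\label{ranks}
Let $x\in\PP V$. The kernel of $\omega_x$ has dimension three if $x\in C$,
and dimension one otherwise.
\end{proposition}

\begin{proof}
Serre duality identifies $V$ with $\Ext^1(\cM,\cO)$, so $x$ gives a nonsplit
extension
$$
0\to\cO\to\cF\to\cM\to 0.
$$
We apply $\Hom(-,\cE)$ to it. Stability gives $\Hom(\cM,\cE)=0$. The
connecting map
$$
W\to\Ext^1(\cM,\cE)=H^1(\cE^\vee)=W^\vee
$$
is $\omega_x$ up to a nonzero scalar. Therefore
$\Ker\omega_x\cong\Hom(\cF,\cE)$.

\smallskip
If $\cF$ is stable, then $\cF\cong\cE$ and this space has dimension one.
Otherwise $\cF$ is unstable, because its degree is odd. Harder-Narasimhan
filtrations split in genus one, so $\cF=N\oplus N'$ with $\deg N=a\leq 2$ and
$\deg N'=5-a$. The map $\cO\to N$ is nonzero, since $N$ is not a quotient of
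$\cM$. It is not an isomorphism, since the extension does not split. Hence
$a$ is $1$ or $2$. By stability and Riemann-Roch we have $\Hom(N',\cE)=0$ and
$\dim\Hom(N,\cE)=5-2a$.

\smallskip
It remains to see when $a=1$. This happens if and only if $\cF$ contains a
line bundle of degree four as a subsheaf, that is, if and only if the
extension splits over $\cM(-p)$ for some $p\in C$. The last condition says
that $x$ vanishes on $H^0(\cM(-p))$, which means $x=p$.
\end{proof}

For a nonzero $s\in W$ let $V_s\subseteq V$ be the space of all $x$ with
$s\in\Ker\omega_x$.

\begin{proposition}\label{scroll}
There is an injective morphism $\sigma:\Sym^2C\to\PP W$ which sends each
fiber of $\Sym^2C\to\Pic^2C$ onto a line. The space $V_s$ has dimension two
if $s$ lies in the image of $\sigma$, and dimension one otherwise.
\end{proposition}

\begin{proof}
For a line bundle $N$ of degree two the space $\Hom(N,\cE)$ has dimension
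one. By stability, its generator embeds $N$ as a subbundle. So each effective
divisor $D$ of degree two is the zero divisor of a section of $\cE$, which is
unique up to scaling. We set $\sigma(D)=H^0(\cE(-D))$. This map is injective
and sends the pencil $|N|$ onto the line $\PP H^0(N)\subset\PP W$.

\smallskip
Now let $s$ be any nonzero section and let $D$ be its zero divisor. Stability
gives $\deg D\leq 2$. The space $V_s$ is the annihilator of the image of
$$
s\wedge -:W\to H^0(\cM).
$$
The source and the target have the same dimension, so $\dim V_s$ is the
dimension of the kernel. This kernel is the space of sections of the
subbundle $\cO(D)\subset\cE$ generated by $s$. It has dimension one for
$\deg D\leq 1$ and dimension two for $\deg D=2$.
\end{proof}

We choose a hyperplane $U\subset W$, defined over $K$, such that $\PP U$
contains none of the lines of Proposition \ref{scroll} and none of the planes
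$\PP\Ker\omega_p$ for $p\in C$. This is possible because $K$ is infinite and
the excluded hyperplanes form a set of dimension at most three in
$\PP W^\vee$.

\begin{definition}
Let $Z\subset\PP V\times\PP U$ be the variety of pairs $(x,s)$ with
$s\in\Ker\omega_x$. Let $Q\subseteq\PP V$ be the locus where the Pfaffian of
$\omega_x\vert_U$ vanishes.
\end{definition}

\begin{proposition}\label{two}
In $K_0(Var/K)$ we have
$$
[Q]+L[C]=[Z]=[\PP^3]+L[\Pic^2C].
$$
\end{proposition}

\begin{proof}
The fibers of both projections of $Z$ are projectivized kernels of linear
maps. Each projection is therefore a Zariski locally trivial projective
bundle over every stratum on which the fiber dimension is constant.

\smallskip
The fiber over $x\in\PP V$ is $\PP(U\cap\Ker\omega_x)$. For $x\in C$ it is a
line, by Proposition \ref{ranks} and the choice of $U$. Such $x$ lie on $Q$,
because $\omega_x$ has rank two. For $x\notin C$ the form has rank four, and
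its restriction to $U$ is degenerate exactly when its kernel lies in $U$. So
the fiber is a point over $Q\setminus C$ and is empty outside $Q$. This gives
the first equality.

\smallskip
The fiber over $s\in\PP U$ is $\PP V_s$. By Proposition \ref{scroll} we get
$$
[Z]=[\PP^3]+L[\sigma^{-1}(\PP U)].
$$
Each of the lines meets $\PP U$ in one point. Hence
$\sigma^{-1}(\PP U)\to\Pic^2C$ is bijective on geometric points, which gives
the second equality.
\end{proof}

\begin{proposition}[compare \cite{LS,SZ}]\label{curves}
In $K_0(Var/K)$ we have
$$
L\Big([C]-[\Pic^2C]\Big)=0.
$$
\end{proposition}

\begin{proof}
By Proposition \ref{two} we need to show that $[Q]=[\PP^3]$. We first check
that the restriction map $V\to\Lambda^2U^\vee$ is injective. If $U$ were
isotropic for $\omega_x$ with $x\neq 0$, then $\omega_x$ would have rank two
and $U$ would contain its kernel. We have excluded this.

\smallskip
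Thus $Q$ is a hyperplane section of the Pl\"ucker quadric in
$\PP\Lambda^2U^\vee$. Over $\bar K$ it is either smooth, with Euler
characteristic $4$, or a cone over $\PP^1\times\PP^1$, with Euler
characteristic $5$. Genus one curves have Euler characteristic zero, so
Proposition \ref{two} shows that $Q$ is smooth. The Pl\"ucker quadric
contains a plane defined over $K$, and hence $Q$ contains a line defined over
$K$. So $Q$ is the split quadric threefold, whose class is $1+L+L^2+L^3$.
\end{proof}

\subsection{Abelian varieties that contain an elliptic curve.}
We now apply Proposition \ref{curves} in a family.

\begin{proposition}\label{isogeny}
Let $A$ be an abelian variety over a field $k$ and let $E\subseteq A$ be an
elliptic curve. Suppose that some line bundle on $A$ has degree five on $E$.
Then in $K_0(Var/k)$ we have
$$
L\Big([A]-[A/E[2]]\Big)=0.
$$
\end{proposition}

\begin{proof}
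Both varieties map to $A/E$. Let $y$ be a point of the scheme $A/E$, not
necessarily closed, with residue field $K$. The fiber $C$ of $A$ over $y$ is
a torsor under $E_K$. The degree of a line bundle is constant on the fibers,
so $C$ has a line bundle of degree five. The fiber of $A/E[2]$ over $y$ is
$C/E[2]$, and the map $p\mapsto\cO(2p)$ identifies it with $\Pic^2C$. By
Proposition \ref{curves}, the required relation holds between the two fibers.

\smallskip
A relation in $K_0(Var/K)$ involves finitely many varieties and morphisms. It
therefore extends over a dense open subset of the closure of $y$, see
\cite{NS}. By Noetherian induction, $A/E$ has a finite stratification such
that the relation holds over each stratum. We add these relations.
\end{proof}

To bound an L-equivalence class from above we use the following necessary
condition. It is a variant of the arguments of Poonen \cite{Poonen} and
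Efimov \cite{Efimov}.

\begin{proposition}\label{necessary}
Let $A$ and $B$ be L-equivalent complex abelian varieties and let $\ell$ be a
prime. Then there are isogenies $f:A\to B$ and $f':B\to A$ such that
$f'f\in 1+\ell\End(A)$.
\end{proposition}

\begin{proof}
Let $\mathcal H$ be the additive category of pure Hodge structures on free
abelian groups of finite rank, together with their finite direct sums. Let
$K_0(\mathcal H)$ be its Grothendieck group with respect to direct sum. By
Bittner \cite{Bittner}, the group $K_0(Var/\CC)$ is generated by smooth
projective varieties, subject to the blowup relations. The formulas for the
integral cohomology of a blowup and of a projective bundle then show that
$$
h_j([X])=[H^j(X,\ZZ)/{\rm torsion}]
$$
defines an additive map $h_j:K_0(Var/\CC)\to K_0(\mathcal H)$. The K\"unneth
formula for $X\times\PP^1$ gives $h_{j+2}(La)=h_j(a)(-1)$.

\smallskip
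We apply $h_{2r+1}$ to the relation $L^r[A]=L^r[B]$ and undo the Tate twist.
This shows that
$$
H^1(A,\ZZ)\oplus M\cong H^1(B,\ZZ)\oplus M
$$
for some $M$ in $\mathcal H$. Now tensor all groups of morphisms in
$\mathcal H$ with $\FF_\ell$. They become finite, so the idempotent
completion of the new category has the Krull-Schmidt property, and we can
cancel $M$ there. Morphisms between the Hodge structures $H^1$ are the same
as homomorphisms of abelian varieties. We thus obtain $f$ and $f'$ with
$f'f\in 1+\ell\End(A)$ and $ff'\in 1+\ell\End(B)$. Both maps are injective on
$\ell$-torsion, so both have finite kernel. Hence they are isogenies.
\end{proof}

Let $E_1,\ldots,E_g$ be pairwise non-isogenous complex elliptic curves
without complex multiplication, where $g\geq 2$. We write $\Pi$ for their
product and fix a point $P_i\in E_i$ of order five for each $i$.

\begin{definition}
For $u=(u_1,\ldots,u_g)\in(\FF_5^*)^g$ let $F_u\subset\Pi$ be the subgroup
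generated by $(u_1P_1,\ldots,u_gP_g)$. We set $A_u=\Pi/F_u$.
\end{definition}

\begin{remark}\label{lift}
The group $F_u$ meets each factor trivially, so $E_i$ embeds into $A_u$. Its
image is the only elliptic curve through the origin of $A_u$ that is
isogenous to $E_i$. Since $\End(E_i)=\ZZ$, the embedding generates
$\Hom(E_i,A_u)$. Consequently, every homomorphism $\Pi\to A_u$ lifts to an
endomorphism of $\Pi$, which is given by an integer vector
$(n_1,\ldots,n_g)$.
\end{remark}

\begin{proposition}\label{count}
The varieties $A_u$ fall into exactly $2^{g-1}$ isomorphism classes.
\end{proposition}

\begin{proof}
After a translation, an isomorphism of varieties $A_u\to A_v$ is a
homomorphism. By Remark \ref{lift}, both it and its inverse lift to $\Pi$. So
$A_u\cong A_v$ if and only if an element of $\{\pm1\}^g$ takes $F_u$ to
$F_v$. We also have $F_u=F_v$ if and only if $u$ and $v$ are proportional.
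The isomorphism classes are therefore indexed by the quotient of
$(\FF_5^*/\{\pm1\})^g\cong(\ZZ/2)^g$ by its diagonal subgroup.
\end{proof}

\begin{proposition}\label{equal}
For all $u$ and $v$ we have $L([A_u]-[A_v])=0$.
\end{proposition}

\begin{proof}
The group $\FF_5^*$ is generated by $2$, so we may assume that $v$ is
obtained from $u$ by doubling the $i$-th coordinate. Multiplication by $2$ on
the $i$-th factor of $\Pi$ takes $F_u$ to $F_v$ and induces an isomorphism
$A_u/E_i[2]\cong A_v$.

\smallskip
The preimage in $\Pi$ of the subgroup $\langle P_i\rangle\subset E_i$ is an
$F_u$-invariant divisor. It is thus the pullback of a divisor on $A_u$, which
has degree five on $E_i$. Now Proposition \ref{isogeny} applies.
\end{proof}

\begin{proposition}\label{complete}
An abelian variety $B$ which is L-equivalent to $A_u$ is isomorphic to $A_v$
for some $v$.
\end{proposition}

\begin{proof}
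By Proposition \ref{necessary}, $B$ is isogenous to $\Pi$. Each group
$\Hom(E_i,B)$ is then infinite cyclic. A choice of generators gives an
isogeny $\Pi\to B$, whose kernel we denote by $F$. Every homomorphism
$\Pi\to B$ lifts through this isogeny to an endomorphism of $\Pi$.

\smallskip
Fix a prime $\ell$ and take $f$ and $f'$ as in Proposition \ref{necessary}.
They lift to integer vectors $n$ and $n'$ such that
$$
n(F_u)\subseteq F,\qquad n'(F)\subseteq F_u.
$$
By Remark \ref{lift}, the condition $f'f\in1+\ell\End(A_u)$ gives
$n_i'n_i\equiv 1 \bmod\ell$ for all $i$. So $n$ and $n'$ are injective on the
$\ell$-primary torsion of $\Pi$. It follows that $n$ maps the $\ell$-primary
part of $F_u$ bijectively onto that of $F$.

\smallskip
The primes $\ell\neq 5$ show that $F$ is a $5$-group. The prime $\ell=5$ then
shows that $F=F_v$ with $v_i=n_iu_i$.
\end{proof}

\subsection{Main theorems.}
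The last three propositions determine the L-equivalence class of $A_u$ among
abelian varieties.

\begin{theorem}\label{main}
For every $g\geq 2$ there is a complex abelian variety $A$ of dimension $g$
such that, up to isomorphism, exactly $2^{g-1}$ abelian varieties $B$ are
L-equivalent to $A$. All of them satisfy $L([A]-[B])=0$.
\end{theorem}

\begin{proof}
Take $A=A_u$ for any $u$. By Propositions \ref{equal} and \ref{complete}, the
varieties $B$ in question are precisely the $A_v$, and they satisfy the
stated relation. Proposition \ref{count} gives their number.
\end{proof}

\begin{remark}
The factor $L$ cannot be removed. As noted in the introduction, $[A]=[B]$
implies $A\cong B$.
\end{remark}

For Jacobians we use two standard facts. First, a polarization on a complex
abelian variety is the pullback of a polarization on the quotient by a finite
subgroup if and only if this subgroup lies in its kernel and is isotropic for
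the commutator pairing. The new polarization is principal exactly when the
square of the order of the subgroup is the order of the kernel, see
\cite[\S23]{Mumford}. Second, a principally polarized complex abelian variety
of dimension two or three which is not a product is the Jacobian of a smooth
curve \cite{OU}. In dimension two, the gluing below is that of Frey and Kani
\cite{FK}.

\begin{theorem}\label{jac}
There are two smooth projective complex curves of genus three whose Jacobians
are L-equivalent but are not isomorphic as unpolarized varieties. There is a
curve of genus two whose Jacobian is L-equivalent to an abelian surface that
has no principal polarization.
\end{theorem}

\begin{proof}
Let $E$ be an elliptic curve without complex multiplication, with its
principal polarization $\theta$. Let $S$ be a simple abelian variety, not
isogenous to $E$, with a polarization $\lambda$ whose kernel $G$ is
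isomorphic to $(\ZZ/5)^2$. Choose an isomorphism $\phi:E[5]\to G$ which takes
the commutator pairing of $5\theta$ to the inverse of that of $\lambda$. We
write $\Gamma_\phi$ for its graph and set
$$
A=(E\times S)/\Gamma_\phi,\qquad B=(E\times S)/\Gamma_{3\phi}.
$$
In both varieties the only proper nonzero abelian subvarieties are $E$ and
$S$, and these meet in $25$ points. So neither $A$ nor $B$ is a product.

\smallskip
The polarization $5\theta\boxtimes\lambda$ descends to a principal
polarization on $A$, which has degree five on $E$. Multiplication by $2$ on
$E$ takes $\Gamma_\phi$ to $\Gamma_{3\phi}$, so $B\cong A/E[2]$. Proposition
\ref{isogeny} now gives $L([A]-[B])=0$. Since $3^2\equiv-1\bmod 5$, the map
$3\phi$ preserves the commutator pairings instead of inverting them.

\smallskip
For the genus two statement, let $S$ be an elliptic curve with principal
polarization $\theta'$, and let $\lambda=5\theta'$. Then $A$ is a Jacobian. A
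principal polarization on $B$ would pull back to $a\theta\boxtimes b\theta'$
for some positive integers with $ab=25$. Its kernel $E[a]\times S[b]$
contains $\Gamma_{3\phi}$, which forces $a=b=5$. But $\Gamma_{3\phi}$ is not
isotropic for $5\theta\boxtimes5\theta'$. Hence $B$ has no principal
polarization.

\smallskip
For the genus three statement we use real multiplication by
$R=\ZZ[\sqrt{15}]$. Let $\mathfrak p=(5,\sqrt{15})$, so that
$R/\mathfrak p=\FF_5$, and let $\mathfrak d$ be the different. The units of
$R$ are $\pm\epsilon^m$, where $\epsilon=4+\sqrt{15}$. Note that $\epsilon$
is totally positive and that $\epsilon\equiv-1\bmod\mathfrak p$. Consider the
lattice $\Lambda=R\oplus\mathfrak p\mathfrak d^{-1}$ with the skew form
$$
\psi(x,y)=\Tr(x_1y_2-x_2y_1).
$$
Its dual lattice is $\mathfrak p^{-1}\Lambda$. Each point $\tau$ of the
product of two upper half planes gives an abelian surface
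$$
S=\CC^2/(R\tau+\mathfrak p\mathfrak d^{-1})
$$
for which $\psi$, with a suitable sign, is a Riemann form. We take $\tau$
very general, so that $\End(S)=R$ and $S$ is simple, see
\cite[Chapter 9]{BL}. The corresponding polarization $\lambda$ has kernel
$G=\mathfrak p^{-1}\Lambda/\Lambda\cong(\ZZ/5)^2$.

\smallskip
Since $\epsilon$ is a totally positive unit, replacing $\psi(x,y)$ by
$\psi(\epsilon x,y)$ gives a second polarization $\lambda'$ with the same
kernel. The unit $\epsilon$ acts on $G$ as $-1$, so the commutator pairing of
$\lambda'$ is inverse to that of $\lambda$. Therefore
$5\theta\boxtimes\lambda'$ descends to a principal polarization on $B$, and
both $A$ and $B$ are Jacobians of smooth curves of genus three.

\smallskip
An isomorphism $A\to B$ that fixes the origin would preserve $E$ and $S$. It
would thus lift to an automorphism $(\pm1,\pm\epsilon^m)$ of $E\times S$ that
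takes $\Gamma_\phi$ to $\Gamma_{3\phi}$. However, every such automorphism
takes $\Gamma_\phi$ to $\Gamma_\phi$ or to $\Gamma_{-\phi}$. So $A$ and $B$
are not isomorphic.
\end{proof}

\begin{remark}
The varieties of Theorem \ref{main} can be defined over $\QQ$, and then the
relations of Proposition \ref{equal} hold in $K_0(Var/\QQ)$. Indeed, the
point $(0,0)$ has order five on the curve
$$
y^2+(1-t)xy-ty=x^3-tx^2.
$$
If $t$ is a prime, this curve has multiplicative reduction at $t$, so it has
no complex multiplication. We choose primes $t_1,\ldots,t_g$ in turn, so that
the earlier curves have good reduction at each new prime. Potential good
reduction is an isogeny invariant, so the resulting curves are pairwise
non-isogenous over $\CC$.
\end{remark}

\end{document}
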